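\documentclass[journal,twoside]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb}

\newcommand{\F}{{\mathbb F}}
\newcommand{\ftwo}{{\mathbb F}_{2}}
\newcommand{\ftwon}{{\mathbb F}_{2^n}}
\newcommand{\ftwom}{{\mathbb F}_{2^m}}
\newcommand{\Tr}{{\operatorname{Tr}}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{note}{Note}

\begin{document}

\title{A Short Derivation of the Univariate Form\\ of Niho Bent Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of Budaghyan, Kholosha,
Carlet and Helleseth that splits a Niho bent function into summands of
Leander-Kholosha type, one for each monomial of its o-polynomial. We show
that, apart from a common factor, the coefficients produced by $z^d$ are the
differences of consecutive members of the sequence $b^{j\wedge d}$, where $b$
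is a field element and $\wedge$ is the bitwise AND. Comparing the binary
digits of $j$ and $j-1$ then tells at once which coefficients vanish and
which do not. The proof is self-contained and gives every coefficient in
closed form.
\end{abstract}

\begin{IEEEkeywords}
Bent function, binary expansion, Niho exponent, o-polynomial, trace
representation.
\end{IEEEkeywords}

\section{Introduction}
 \label{sec:intro}
Boolean functions lying as far as possible from all affine functions are of
interest in cryptography, coding theory and the design of sequences. For an
even number $n=2m$ of variables, these are the bent functions of Rothaus
\cite{Ro76}. A bent function may be given by a polynomial in one variable
over $\ftwon$ or in two variables over $\ftwom$, and an expression that is
short in one of these forms can be very long in the other.

Niho bent functions are a case in point. They were found in the univariate
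form by Dobbertin \emph{et al.} \cite{DoLeCaCaFeGa06}, and Leander and
Kholosha \cite{LeKh06} added a family with arbitrarily many power terms.
Carlet and Mesnager \cite{CaMe11} recognized that, in two variables and up to
linear terms, Niho bent functions make up the class $H$ of Dillon
\cite{Di74}, and that they are described by the o-polynomials of finite
geometry. The way back to one variable is due to Budaghyan, Kholosha, Carlet
and Helleseth \cite[Theorem~1]{BuKhCaHe14}. By their theorem, each monomial
$z^d$ of the o-polynomial contributes all the power terms of a
Leander-Kholosha function, with nonzero coefficients, and the number of these
terms is governed by the largest power of two dividing $d$.

Later, Abdukhalikov described Niho bent functions by means of ovals
\cite{Ab17} and expressed their coefficients as power sums over the points of
an oval \cite{Ab21}. From a power sum criterion for hyperovals, Abdukhalikov
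and Ho \cite{AbHo19} deduced that about half of the possible coefficients are
always zero. These two results on coefficients concern the function as a
whole. They do not say which terms a given monomial contributes, and the only
proof of that statement known to us is the one in \cite{BuKhCaHe14}.

That proof substitutes two linear forms in $t$ and $t^{2^m}$ into
$x^{2^m-d}y^d$ and multiplies out along the binary expansions of $2^m-d$ and
$d$. The two expansions overlap, and the outcome is a sum over vectors of
bits whose terms have to be sorted. One finds the terms having equal
exponents, matches the conjugate ones, treats the self-conjugate exponent
separately, and reindexes.

In this paper, we keep the substitution of \cite{BuKhCaHe14} and the idea of
factoring along binary digits, but make the sorting unnecessary. First, we
set one factor $x$ aside. The remaining exponents $2^m-1-d$ and $d$ have
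complementary digits, so no two terms of the expansion coincide. Second, we
do not expand the factor belonging to the highest digit, and use it instead
to turn the trace of $\ftwom$ into the trace of $\ftwon$. Conjugate pairs
then never arise. Restoring the factor $x$ amounts to taking differences of
consecutive coefficients, and a single comparison gives both the set of
exponents and the nonvanishing of the coefficients.

Section~\ref{sec:prelim} contains the definitions. In
Section~\ref{sec:classH}, we recall the two known facts on o-polynomials that
are quoted in the proof in \cite{BuKhCaHe14}, and prove them for
completeness. The new argument is Lemma~\ref{le:mon} in
Section~\ref{sec:genf}, and the theorem follows it. In Section~\ref{sec:ex},
we read off the coefficients for quadratic and cubic o-monomials.

\section{Notation and Preliminaries}
 \label{sec:prelim}
We assume $m>1$ and write $n=2m$, $q=2^m$ and $\bar t=t^q$ for $t\in\ftwon$.
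The binary digits of an integer $j\geq 0$ are $j_0,j_1,\dots$, with positions
counted from zero, and
\[j\wedge d=\sum_k j_k d_k 2^k\enspace.\]

\subsection{Traces and Bent Functions}
The absolute trace of $\F_{2^k}$ is denoted by $\Tr_k$. It takes the same
value at an element and at its square. By the transitivity of traces,
\begin{equation}
 \label{eq:trans}
\Tr_m\big(w(v+\bar v)\big)=\Tr_n(wv)\quad\mbox{for}\ w\in\ftwom,\ v\in\ftwon.
\end{equation}

A function $f:\ftwon\to\ftwo$ is \emph{bent} if
$\sum_t(-1)^{f(t)+\ell(t)}=\pm q$ for every linear Boolean function $\ell$.
Two Boolean functions are \emph{EA-equivalent} if one arises from the other
by an invertible affine change of the argument followed by the addition of an
affine function. Both operations preserve bentness.

\subsection{Niho Bent Functions}
A \emph{Niho exponent} is a positive integer congruent to a power of two
modulo $q-1$. A \emph{Niho bent function} is a bent function
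$f(t)=\Tr_n(P(t))$, where all exponents in the polynomial $P$ are of this
kind. For each $t$, the map $\gamma\mapsto f(\gamma t)$ is then
$\ftwo$-linear on $\ftwom$. Thus, $f$ is linear on every line through the
origin of $\ftwon$, viewed as a plane over $\ftwom$.

We are concerned with the functions
\begin{equation}
 \label{eq:LK}
\Tr_n\bigg(A_{2^{r-1}}t^{q+1}+\sum_{i=1}^{2^{r-1}-1}A_i\,
t^{(q-1)(2^{m-r}i+1)+1}\bigg)
\end{equation}
with $A_i\in\ftwon$. The Leander-Kholosha bent functions are the case when
$1<r<m$, $\gcd(r,m)=1$, and $A_i=A_{2^{r-1}}+A_{2^{r-1}}^q\neq 0$ for all
$i<2^{r-1}$.

\section{Class $\mathcal{H}$ and o-Polynomials}
 \label{sec:classH}
A polynomial $F$ over $\ftwom$ of degree less than $q$ is an
\emph{o-polynomial} if it permutes $\ftwom$ and $z\mapsto F(z)+\beta z$ is
$2$-to-$1$ for each $\beta\in\ftwom^*$. Up to linear terms, the class
$\mathcal{H}$ of \cite{CaMe11} consists of the functions
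\begin{equation}
 \label{eq:H}
g(x,y)=\begin{cases}
\Tr_m\big(xF(y/x)\big),&\mbox{if}\ x\neq 0\\
0,&\mbox{if}\ x=0
\end{cases}
\end{equation}
on $\ftwom\times\ftwom$, where $F$ is an o-polynomial. A constant term of $F$
only adds a linear function to $g$, so we always take $F(0)=0$.

Part (i) below is due to Carlet and Mesnager \cite{CaMe11}, and part (ii) to
Segre and Bartocci \cite{SeBa71} (see also \cite[Result~1]{Ch88}). Both
arguments are standard.

\begin{proposition}
 \label{pr:H}
(i) Written in any basis of $\ftwon$ over $\ftwom$, a Niho bent function $f$
is the sum of a linear function and function (\ref{eq:H}) for some
o-polynomial $F$. We say that $F$ \emph{corresponds} to $f$.

(ii) An o-polynomial has no terms of odd degree.
\end{proposition}

\begin{IEEEproof}
(i) Add the linear function $f(x,0)+f(0,y)$ to $f(x,y)$. The result $g$ is
bent, vanishes on both axes, and is linear on each line $y=zx$. Hence, it has
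the form (\ref{eq:H}) for some map $F$ with $F(0)=0$. Summing along the $q+1$
lines through the origin gives
\[\sum_{x,y}(-1)^{g(x,y)+\Tr_m(\alpha x+\beta y)}=q(N+\delta-1)\enspace,\]
where $N$ counts the solutions of $F(z)+\beta z=\alpha$, and $\delta$ is $1$
for $\beta=0$ and $0$ otherwise. Since $g$ is bent, $N=1$ for $\beta=0$ and
$N\in\{0,2\}$ for $\beta\neq 0$.

(ii) Fix $z\in\ftwom$. The polynomial $Q(h)=(F(z+h)+F(z))/h$ has degree at
most $q-2$, so its values on $\ftwom$ sum to zero. On $\ftwom^*$, it omits
the value zero because $F$ is injective, and takes no value $\beta\neq 0$
twice because $F(z)+\beta z$ is $2$-to-$1$. So it permutes $\ftwom^*$, whose
elements also sum to zero as $q>2$. Therefore, $F'(z)=Q(0)=0$. Having $q$
roots, the derivative $F'$ is the zero polynomial.
\end{IEEEproof}

\section{Univariate Form of a Niho Bent Function}
 \label{sec:genf}
Fix $a\in\ftwon\setminus\ftwom$ and, as in \cite{BuKhCaHe14}, put
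\begin{equation}
 \label{eq:xy}
x=t+\bar t\quad\mbox{and}\quad y=at+\bar a\bar t\enspace.
\end{equation}
Since $y+\bar ax=(a+\bar a)t$, the map $t\mapsto(x,y)$ is a linear bijection
from $\ftwon$ to $\ftwom\times\ftwom$. The element $b=a^{q-1}$ satisfies
$b^{q+1}=1$. Its order is exactly $q+1$ when, for instance, $a$ is primitive.

\begin{lemma}
 \label{le:mon}
Let $\lambda\in\ftwom^*$ and $0<d<q$. Let $l$ be the position of the lowest
nonzero binary digit of $d$, and put $r=m-l$ and
\[c_j=\lambda a^d\,b^{\,j\wedge d}\enspace.\]
Under (\ref{eq:xy}), the function $\Tr_m(\lambda x^{q-d}y^d)$ is the sum of
the linear function $\Tr_n(c_0\bar t)$ and function (\ref{eq:LK}) with
\begin{equation}
 \label{eq:A}
\begin{split}
A_i&=c_{2^l i}+c_{2^l i-1}\quad\mbox{for}\quad 0<i<2^{r-1},\\
A_{2^{r-1}}&=c_{q/2-1}^2\enspace.
\end{split}
\end{equation}
If $b$ has order $q+1$, then $A_1,\dots,A_{2^{r-1}}$ are all nonzero.
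\end{lemma}

\begin{IEEEproof}
Let $x_k=y$ if $d_k=1$ and $x_k=x$ if $d_k=0$. With $u=t^{q-1}$, we have
\[x=t(1+u)\quad\mbox{and}\quad x_k=a^{d_k}t\,(1+b^{d_k}u)\enspace.\]
The digits of $q-1-d$ and $d$ are complementary, so
$x^{q-d}y^d=x\prod_{k=0}^{m-1}x_k^{2^k}$. The last factor of this product is
$v+\bar v$ with $v=(a^{d_{m-1}}t)^{q/2}$, and all the others lie in $\ftwom$.
By (\ref{eq:trans}),
\begin{align*}
&\Tr_m(\lambda x^{q-d}y^d)
 =\Tr_n\bigg(\lambda xv\prod_{k=0}^{m-2}x_k^{2^k}\bigg)\\
&\quad=\Tr_n\bigg(\lambda a^d t^q(1+u)
 \prod_{k=0}^{m-2}\big(1+b^{d_k2^k}u^{2^k}\big)\bigg)\\
&\quad=\Tr_n\bigg(t^q(1+u)\sum_{j=0}^{q/2-1}c_ju^j\bigg)\enspace,
\end{align*}
where the last step is the uniqueness of the binary expansion of $j$. The two
extreme terms are $\Tr_n(c_0\bar t)$ and
\[\Tr_n\big(c_{q/2-1}(t\bar t)^{q/2}\big)
 =\Tr_n\big(c_{q/2-1}^2t^{q+1}\big)\enspace.\]
For $0<j<q/2$, the power $t^qu^j=t^{(q-1)(j+1)+1}$ has the coefficient
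$c_j+c_{j-1}$.

Passing from $j$ to $j-1$ changes the lowest nonzero digit of $j$, all digits
below it, and no others. Hence,
\[j\wedge d\neq(j-1)\wedge d\quad\mbox{if and only if}\quad 2^l\mid j\enspace.\]
So only the terms with $j=2^l i$ remain, which gives (\ref{eq:A}). If $b$ has
order $q+1$, then distinct exponents between $0$ and $d$ give distinct powers
of $b$, and none of these terms vanishes. Finally, $c_{q/2-1}\neq 0$ by its
definition.
\end{IEEEproof}

\begin{theorem}[{\cite[Theorem~1]{BuKhCaHe14}}]
 \label{th:main}
Let $f$ be a Niho bent function on $\ftwon$ and let
$F(z)=\sum_{d=1}^{q-1}\lambda_dz^d$ be a corresponding o-polynomial. Then $f$
is EA-equivalent to a sum of functions $f_d$, one for each $d$ with
$\lambda_d\neq 0$. The function $f_d$ is defined by the monomial
$\lambda_dz^d$ and has the form (\ref{eq:LK}) with nonzero coefficients
$A_1,\dots,A_{2^{r-1}}$. Here $m-r$ is the position of the lowest nonzero
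binary digit of $d$, and $0<m-r<m$.
\end{theorem}

\begin{IEEEproof}
By Proposition~\ref{pr:H}(i), $f$ is EA-equivalent to function (\ref{eq:H}),
which equals $\sum_d\Tr_m(\lambda_dx^{q-d}y^d)$ both for $x\neq 0$ and for
$x=0$. Choose $a$ so that $b$ has order $q+1$, substitute (\ref{eq:xy}),
apply Lemma~\ref{le:mon} to each nonzero summand, and discard the linear
terms. By Proposition~\ref{pr:H}(ii), each $d$ that occurs is even, so
$0<m-r<m$.
\end{IEEEproof}

This completes the proof of the theorem. The rest of the paper lists some
by-products of formula (\ref{eq:A}).

\begin{note}
The term $\Tr_n(At^{q+1})$ is a nonzero function exactly when
$A\notin\ftwom$. If $b$ has order $q+1$, then $A_{2^{r-1}}$ meets this
stronger condition too. Indeed, with $d'=(q/2-1)\wedge d$ we have
$c_{q/2-1}^{\,q-1}=b^{d-2d'}\neq 1$, because $d-2d'$ is either $-d$ or $q-d$.
\end{note}

\begin{note}
It is remarked in \cite{BuKhCaHe14}, subject to a check of the coefficient,
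that up to EA-equivalence the term $t^{q+1}$ is present in the whole sum as
well. The check can be made as follows. Let $B_d$ be the coefficient of
$t^{q+1}$ in $f_d$. Replacing $a$ by $\gamma a$ with $\gamma\in\ftwom^*$
keeps $b$ and multiplies $B_d$ by $\gamma^{2d}$. The terms in question then
add up to $\Tr_m(C(\gamma^2)t^{q+1})$, where
\[C(X)=\sum_d(B_d+\bar B_d)X^d\enspace.\]
By the previous note, $C$ is a nonzero polynomial. As $\deg C<q$ and
$C(0)=0$, we have $C(\gamma^2)\neq 0$ for some $\gamma\in\ftwom^*$. No other
exponent in (\ref{eq:LK}) is divisible by $q+1$, so nothing else can cancel
this term.

The choice of $a$ does matter. For the o-polynomial $z^6$ with odd $m\geq 5$
and $a\in\F_4\setminus\ftwo$, formula (\ref{eq:A}) gives
$A_{2^{r-1}}=\bar a^{12}=1$, and the term disappears.
\end{note}

\section{Coefficients for Quadratic and Cubic o-Monomials}
 \label{sec:ex}
Formula (\ref{eq:A}) is valid for every $a\notin\ftwom$. Take $\lambda=1$ and
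$a+\bar a=1$, and write $a_k=a^{2^k}$. Then $ab=a+1$, so
\[c_j=\prod_{k:\,d_k=1}(a_k+j_k)\enspace.\]
Below, $J$ is the position of the lowest nonzero digit of $d$, and $j=2^Ji$
with $0<i<2^{r-1}$. For $d=2^J$, we get $A_i=1$, as in the Leander-Kholosha
function.

\subsection{Quadratic Exponents}
For $d=2^I+2^J$ with $J<I$,
\[A_i=\begin{cases}
a_I+j_I,&\mbox{if}\ 2^I\nmid j\\
a_I+a_J+j_I+1,&\mbox{if}\ 2^I\mid j\enspace.
\end{cases}\]
After exchanging $a$ and $\bar a$, these are the four values found in
\cite[Section~V]{BuKhCaHe14}.

\subsection{Cubic Exponents}
For $d=2^I+2^{I-1}+2^J$ with $J<I-1$, put $w=a_I+j_I$. Then
\[A_i=\begin{cases}
w(a_{I-1}+j_{I-1}),&\mbox{if}\ 2^{I-1}\nmid j\\
w(a_{I-1}+a_J),&\mbox{if}\ 2^{I-1}\mid j\ \mbox{and}\ 2^I\nmid j\enspace,
\end{cases}\]
while for $2^I\mid j$,
\[A_i=wa_{I-1}a_J+(w+1)(a_{I-1}+1)(a_J+1)\enspace.\]
These are the eight values found in \cite[Section~VI]{BuKhCaHe14}.

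\section{Conclusions}
The decomposition of a Niho bent function into summands of Leander-Kholosha
type rests on one product expansion and on the way binary digits change when
one is subtracted. Bentness is needed only to know that $F$ is an
o-polynomial, and thus has no odd exponents. Formula (\ref{eq:A}) applies to
an exponent with any number of nonzero digits, so quadratic and cubic
o-monomials require no separate calculation.

\end{document}
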